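\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\def\PointSet{\mathcal{P}}
\def\QueryRange{\mathcal{Q}}
\def\Reals{\mathbb{R}}
\def\Exp{\mathbf{E}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\pagestyle{plain}

\title{Dynamic Simplex Range Searching with Logarithmic Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given a changing set $\PointSet$ of $n$ points in $\Reals^d$, with weights from a commutative semigroup, we want to compute the total weight of the points inside a query simplex. For every constant $d\ge 2$, we present a data structure that uses $O(n)$ space, performs insertions and deletions in $O(\lg n)$ worst-case time, and answers queries in $O(n^{1-1/d})$ time. The answers are always correct, and the query bound holds with high probability, for all queries at once. The space and query time equal those of the best static structures, and the insertion time is optimal in the algebraic computation tree model. Previous solutions needed $O(\lg^2 n)$ amortized time per insertion, a bound dating from the early 1990s, or had slower queries. Our main tool is an algorithm that merges overlapping simplicial partitions into one with optimal crossing number, in less time than it takes to sort their points.
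\end{abstract}

\section{Introduction}

Simplex range searching is one of the basic problems of computational geometry. Any query defined by a constant number of linear inequalities reduces to it, and many geometric algorithms use it as a subroutine~\cite{Agarwal17}. With linear space, the static problem is solved by partition trees, which can be built in $O(\lg n)$ time per point.\footnote{Throughout, $\lg n$ stands for $\log_2 n$, and $\varepsilon>0$ is an arbitrary constant.} In this paper we show that the same cost per point suffices when the points arrive and leave one at a time.

Formally, let $d\ge 2$ be a constant. We maintain a set $\PointSet$ of $n$ points in $\Reals^d$, initially empty, in which each point has a weight from a commutative semigroup. A \emph{dynamic simplex range searching data structure} provides three operations:

\begin{itemize}
\item $\textsc{Query}(\QueryRange)$: Return the sum of the weights of the points in $\PointSet\cap\QueryRange$, where $\QueryRange$ is a closed simplex. Counting, emptiness and maximum queries are special cases.
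\item $\textsc{Insert}(p,w)$: Add the point $p$, with weight $w$, to $\PointSet$.
\item $\textsc{Delete}(p)$: Take the point $p$ out of $\PointSet$.
\end{itemize}

\subsection{Previous Work}

\paragraph{Static Simplex Range Searching:}
We discuss only linear space. Matou\v{s}ek~\cite{Mat92}, building on the work of Chazelle and Welzl~\cite{CW89}, introduced simplicial partitions and obtained $O(n^{1-1/d}\lg^{O(1)}n)$ query time after $O(n\lg n)$ preprocessing. He later reduced the query time to $O(n^{1-1/d})$, with $O(n^{1+\varepsilon})$ preprocessing~\cite{Mat93}. Chan~\cite{Chan12} gave a randomized partition tree that is built in $O(n\lg n)$ expected time and has $O(n^{1-1/d})$ query time with high probability. Chan and Zheng~\cite{CZ23} improved related multi-level structures. Wang~\cite{Wang25} gave a deterministic variant of Chan's tree with $O(n^{1+\varepsilon})$ preprocessing time. He also saved a factor of $\lg^{\Omega(1)}n$ in the query time for counting, by a method that does not apply to semigroup weights.

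\paragraph{Dynamic Simplex Range Searching:}
Schipper and Overmars~\cite{SO91} made earlier planar partition trees dynamic, with $O(\lg^2 n)$ amortized update time. Matou\v{s}ek's structure~\cite{Mat92} supports insertions in $O(\lg^2 n)$ and deletions in $O(\lg n)$ amortized time. It uses the logarithmic method of Bentley and Saxe~\cite{BS80}, in which a point takes part in $\Theta(\lg n)$ static constructions at a cost of $O(\lg n)$ each. Applied to Chan's tree, this method gives the same update bounds with $O(n^{1-1/d})$ query time. Other general transformations~\cite{BS80,MO81} trade queries for insertions; for example, they give $O(\lg n)$ insertion time with $O(n^{1-1/d+\varepsilon})$ query time.

For axis-parallel boxes, linear space, $O(n^{1-1/d})$ query time and $O(\lg n)$ update time have been attainable together since the 1990s~\cite{GI99,KS99}. Those structures rely on the sorted order of each coordinate. To our knowledge, it has remained open whether the same bounds are possible for simplices, or even for semigroup queries with halfplanes.

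\paragraph{Lower Bounds:}
In the semigroup model with linear space, Chazelle~\cite{Cha89} proved that queries take $\Omega(\sqrt n)$ time for $d=2$, and $\Omega(n^{1-1/d}/\lg n)$ time for $d\ge3$, even on a static set.

\paragraph{Other Related Work:}
We use several known techniques. Iterative reweighting over a test set of hyperplanes comes from~\cite{CW89,Mat92}, and sampling has been used to accelerate it in~\cite{Chan12,CM21}. Bottom-vertex triangulations of random samples are studied in~\cite{CF90,Cla88}. The closest result to our merging algorithm is Chan's refinement theorem~\cite{Chan12}, which subdivides a partition with \emph{disjoint} cells while controlling the crossing number. Our cells overlap, so points from different cells must also be brought together. Letting the smaller parts of a decomposition incur a geometrically larger relative loss is a device used for range majority queries~\cite{EHMN11} and summary queries~\cite{WY11}. Background construction and global rebuilding are due to Overmars and van Leeuwen~\cite{OvL81}.

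\subsection{Our Results}

Our main result (Theorem~\ref{thm:main}) is a linear space data structure with $O(n^{1-1/d})$ query time and $O(\lg n)$ worst-case update time; see Table~\ref{tab:results}. By Chazelle's bound, the query time is optimal in the semigroup model for $d=2$, and within a logarithmic factor of optimal for $d\ge3$. A standard argument shows that the insertion time cannot be improved in the algebraic computation tree model, even if queries may take $O(n^{1-\varepsilon})$ time (Theorem~\ref{thm:lower}).

\begin{table}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|l|}
\hline
Source & Space & Query & Insert & Delete\\
\hline
\cite{Mat92} & $O(n)$ & $O(n^{1-1/d}\lg^{O(1)}n)$ & $O(\lg^2 n)$* & $O(\lg n)$*\\
\cite{Mat92} with \cite{BS80} & $O(n)$ & $O(n^{1-1/d+\varepsilon})$ & $O(\lg n)$* & $O(\lg n)$*\\
\cite{Chan12} with \cite{BS80} & $O(n)$ & $O(n^{1-1/d})^\dagger$ & $O(\lg^2 n)$* & $O(\lg n)$*\\
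New & $O(n)$ & $O(n^{1-1/d})^\dagger$ & $O(\lg n)$ & $O(\lg n)$\\
\hline
\end{tabular}
\medskip
\caption{\label{tab:results}Dynamic simplex range searching. Bounds marked ``*'' are amortized, and in the third row also expected. Bounds marked ``$\dagger$'' hold with high probability.}
\end{table}

The solution has two parts. First, we keep the points in static blocks of only $O(\lg\lg n)$ different sizes. There are then many small blocks, but together they hold so few points that they do not dominate the query time. Building each block from scratch would already give $O(\lg n\lg\lg n)$ insertion time.

The second and main part avoids building from scratch. We show how to merge the simplicial partitions of several blocks, when their classes have $b$ points, in $O(\lg b)$ time per point (Theorem~\ref{thm:merge}). The new classes are somewhat smaller. The new crossing number is optimal, with a constant that is independent of the crossing numbers of the inputs, so losses do not accumulate over repeated merges. As a point moves into larger blocks, the values of $\lg b$ decrease geometrically, apart from lower order terms, and sum to $O(\lg n)$.

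\paragraph{Road Map:}
Section~\ref{sec:tools} collects the static tools. Section~\ref{sec:merge} gives the merging algorithm, and Section~\ref{sec:dynamic} the dynamic data structure. Section~\ref{sec:lower} proves the lower bound.

\paragraph{Assumptions About the Model:}
We use a real RAM that can draw a uniform integer from a range of polynomial size in constant time. Weights take constant space and are added in constant time. We adjoin an identity element to the semigroup. As usual, the inserted points are assumed to be in general position. We make no such assumption about the hyperplanes and simplices that our algorithms create.

Until the last step of Section~\ref{sec:dynamic}, $n$ denotes a sufficiently large power of two that bounds the number of points. \emph{With high probability} means with probability at least $1-n^{-a}$, for a constant $a$ that can be chosen as large as desired. Hidden constants depend on $d$ and $a$. We set
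\[
\lambda=2^{\lceil\sqrt{\lg n}\,\rceil}\enspace,
\]
and use freely that $\lambda$ exceeds $\lg n$ and any given constant.

\section{Simplicial Partitions}\label{sec:tools}

A \emph{cell} is a bounded, relatively open simplex of any dimension from $0$ to $d$. We identify a hyperplane $h$ with an affine function that defines it. We say that $h$ \emph{crosses} a cell if the sign of $h$ is not constant on the cell. Equivalently, $h$ is positive at one vertex of the cell and negative at another. A hyperplane that crosses a cell also crosses every cell containing it.

\begin{definition}
A \emph{simplicial partition} of a set $U$ of $u$ points divides $U$ into nonempty \emph{classes}, and assigns to each class a cell that contains it. Cells may overlap or coincide, and are counted once per class. It is a \emph{$(b,S)$-partition} if
\begin{enumerate}
\item there are at most $Su/b$ classes, each of at most $b$ points, and
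\item every hyperplane crosses at most $S(u/b)^{1-1/d}$ cells.
\end{enumerate}
\end{definition}

If $s$ disjoint sets of equal size each have a $(b,S)$-partition, then the union of these partitions is a $(b,sS)$-partition. We rely on two static results.

\begin{lemma}[Matou\v{s}ek~\cite{Mat92}]\label{lem:mat}
Fix $\delta>0$. For any set of $m$ points and any $m^\delta\le b\le m$, a $(b,O(1))$-partition can be computed deterministically in $O(m\lg(2m/b))$ time.
\end{lemma}

This lemma does not require general position. Its cells can be taken to lie in any given cell that contains the points: intersect each of them with the given cell, triangulate the intersection into $O(1)$ cells, and split the class accordingly.

\begin{lemma}[Chan~\cite{Chan12}]\label{lem:chan}
For a set of $m$ points, one can build in $O(m\lg m)$ expected time a tree with $O(m)$ nodes, constant degree and height $O(\lg m)$, whose leaves partition the points into sets of constant size. Each node has a simplex that contains the points below it. For any fixed hyperplane, the expected number of these simplices that it meets is $O(m^{1-1/d})$.
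\end{lemma}

Chan proves the last bound with high probability in $m$, which implies the bound on the expectation. For auxiliary tasks we can afford to lose a factor of $\lambda^{O(1)}$, and the following standard consequences of Lemma~\ref{lem:mat} suffice.

\begin{lemma}\label{lem:aux}
Let $m\le n^2$ and $N\le n$. The following constructions are deterministic.
\begin{enumerate}
\item[(a)] In $O(m\lg m)$ time we can order a set of $m$ points and build an $O(m)$ space structure for the following query. Given sign conditions on $O(1)$ affine functions, it returns the points that satisfy them, as a list of disjoint intervals of the order, in $\lambda^{O(1)}m^{1-1/d}$ time.
\item[(b)] For $\lambda^2\le b\le m$, a $(b,\lambda^{c_0})$-partition of $m$ points can be computed in $O(m\lg m)$ time. Here $c_0\ge1$ is an integer that depends only on $d$.
\item[(c)] A simplicial partition with $N$ classes can be preprocessed in $\lambda^{O(1)}N$ time and space, so that the $\kappa$ cells crossed by a hyperplane can be listed in $\lambda^{O(1)}N^{1-1/d}+O(\kappa)$ time.
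\end{enumerate}
\end{lemma}

\begin{proof}
We build a tree of nested cells. A node $v$ with $m_v>\lambda^2$ points gets its children from Lemma~\ref{lem:mat}, with class size $m_v/\lambda$. Thus it has $O(\lambda)$ children, of which a hyperplane crosses $O(\lambda^{1-1/d})$. A node with at most $\lambda^2$ points has the individual points as its children, and these are leaves. The tree has size $O(m)$ and height $O(1+\lg m/\lg\lambda)=O(\lg\lambda)$, and it is built in $O(m\lg m)$ time.

A search with $O(1)$ hyperplanes visits the root and the children of all crossed nodes. A constant raised to the height of the tree is $\lambda^{O(1)}$. Hence the search visits at most $\lambda^{O(1)}\lambda^{i(1-1/d)}$ nodes of depth $i$, each with at most $m/\lambda^{i-1}$ points, and so
\begin{equation}\label{eq:visited}
\sum_{v\text{ visited}}m_v^{1-1/d}\le\lambda^{O(1)}m^{1-1/d}\enspace.
\end{equation}
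The visited nodes that are not crossed partition the points, and all the signs are constant on each of them. Using the order of the leaves gives (a).

For (b), take the highest nodes with at most $b$ points. At each depth, at most $m/b$ nodes have more than $b$ points, and each has $O(\lambda)$ children. Such nodes occur only at depths $i$ with $\lambda^i<m/b$. We therefore get $\lambda^{O(1)}m/b$ cells, of which a hyperplane crosses $\lambda^{O(1)}(m/b)^{1-1/d}$.

For (c), build the tree on one representative point from each class. At each node, store the structure of (a) for the vertices of the cells whose representatives lie below that node. Equal vertices are stored once, with a list of their cells. A cell with representative $p$ is crossed by $h$ if and only if it has a vertex $z$ with $\sgn h(z)\notin\{0,\sgn h(p)\}$. We search the main tree with $h$, and report these vertices at each visited node that is not crossed. Each cell is reported at most $d+1$ times, so (\ref{eq:visited}) gives the time bound. \qed
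\end{proof}

\section{Merging Simplicial Partitions}\label{sec:merge}

In this section we turn a $(b,S)$-partition, where $S$ may be large, into a $(B,O(1))$-partition for a smaller class size $B$. We first describe how to subdivide the old cells, then how to choose new classes from the pieces, and finally how to do both quickly.

\subsection{Subdividing Overlapping Cells}

Let $R$ be a sequence of hyperplanes and $\Delta$ a cell. For a point $x$ in the closure of $\Delta$, let $F(x)$ be the smallest closed face of $\Delta$ containing $x$, and let
\[
K_R(x)=\{y\in F(x) \mid \sgn h(y)\in\{0,\sgn h(x)\}\text{ for all }h\in R\}\enspace.
\]
This is a polytope with $x$ in its relative interior. Hyperplanes that do not cross $\Delta$ have no effect on it.

Given $p\in\Delta$, set $p_0=p$ and repeat the following step. Let $v_i$ be the lexicographically smallest point of $K_R(p_i)$. If $p_i=v_i$, stop. Otherwise, let $p_{i+1}$ be the point where the ray from $v_i$ through $p_i$ leaves $K_R(p_i)$. Then $K_R(p_{i+1})$ is a proper face of $K_R(p_i)$ that does not contain $v_i$. The process therefore yields at most $d+1$ affinely independent points $v_i$. Let $\sigma_R(p)$ be the cell with these vertices.

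We have $p\in\sigma_R(p)\subseteq\Delta$, and no member of $R$ crosses $\sigma_R(p)$. The cells $\sigma_R(p)$ partition $\Delta$: they form the bottom-vertex triangulation~\cite{CF90,Cla88} of the arrangement of $R$ inside $\Delta$. We call them the \emph{pieces} of $\Delta$. The next lemma is a standard backwards analysis, which we include because $R$ may be degenerate.

\begin{lemma}\label{lem:backwards}
Fix $\Delta$ and $p\in\Delta$. If the $r$ members of $R$ and one more hyperplane $h$ are drawn independently from the same distribution, then $h$ crosses $\sigma_R(p)$ with probability at most $(d+1)^2/r$.
\end{lemma}

\begin{proof}
Run the process with all $r+1$ hyperplanes. For each $i$, apply Helly's theorem to the sign constraints of $K(p_i)$ and the convex set of points of $F(p_i)$ that precede $v_i$ lexicographically. It shows that at most $d$ of the hyperplanes already force $v_i$ to be the smallest point. At most one more is needed to stop the ray at $p_{i+1}$. Mark all these hyperplanes; there are at most $(d+1)^2$ of them.

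By induction on $i$, removing an unmarked hyperplane changes no $v_i$ or $p_i$. Hence an unmarked hyperplane does not cross the piece defined by the other $r$. By symmetry, the probability in question is at most $(d+1)^2/(r+1)$. \qed
\end{proof}

The following lemma is what makes merging possible. Away from their boundaries, overlapping cells have \emph{identical} pieces. Thus the leading term in the number of distinct pieces does not depend on the amount of overlap.

\begin{lemma}\label{lem:pieces}
Let $R$ consist of $r\ge1$ hyperplanes, and consider $N$ cells, each crossed by at most $k$ members of $R$, where $k\ge1$. These cells have at most $c_1(r^d+Nk^{d-1})$ distinct pieces in total, where $c_1\ge1$ depends only on $d$.
\end{lemma}

\begin{proof}
A piece is determined by its chain of polytopes $K_R(p_0)\supset K_R(p_1)\supset\cdots$, so we count chains. In an arrangement of $\ell$ hyperplanes in a space of dimension $j\le d$, every chain of bounded faces extends to a \emph{flag}, that is, a chain with one face of each dimension $0,\dots,j$. The affine hulls of the faces of a flag are determined by an ordered $j$-tuple of hyperplanes. Given these hulls, there are at most two choices for each successive face. So there are $O(\ell^j)$ flags, and $O(\ell^j)$ chains of bounded faces.

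The polytopes for a cell $\Delta$ are faces of the arrangement $\mathcal{A}_\Delta$ formed, in the affine hull of $\Delta$, by the hyperplanes bounding $\Delta$ and the members of $R$ that cross $\Delta$. If $\dim\Delta<d$, this gives $O(k^{d-1})$ chains. Suppose now that $\dim\Delta=d$.

If $K_R(p)$ is disjoint from the boundary of $\Delta$, then by convexity it is a closed face of the arrangement of $R$ in $\Reals^d$, and so are its faces. Over all $N$ cells together, there are $O(r^d)$ distinct chains of this kind.

Every other chain extends to a flag of a chamber (a $d$-dimensional face) of $\mathcal{A}_\Delta$ that lies in $\Delta$ and touches its boundary. Shrink $\Delta$ slightly towards an interior point, so that it still meets every chamber in $\Delta$. Each chamber that touches the boundary is then cut by one of the $d+1$ hyperplanes bounding the smaller simplex. The zone theorem~\cite{ESS93} states that, in an arrangement of $\ell$ hyperplanes, the chambers cut by one further hyperplane have $O(\ell^{d-1})$ vertices, counted once per chamber.

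To pass from vertices to flags, translate the distinct hyperplanes of $\mathcal{A}_\Delta$ by small generic amounts. Each chamber under consideration becomes a simple polytope and is still cut by the same hyperplane. Its new normal fan refines the old one, so its number of flags does not decrease. A simple polytope has $d!$ flags per vertex. Hence $\Delta$ has $O(k^{d-1})$ chains of the second kind. \qed
\end{proof}

\subsection{Choosing the New Classes}

We use a sampled form of Matou\v{s}ek's test set lemma~\cite{Mat92}.

\begin{lemma}\label{lem:test}
Let $V$ be a set of at most $n$ points, and let $1\le r\le n$. Let $A$ consist of a random sample of $\Theta(r\lg n)$ points of $V$, together with $d+1$ affinely independent points. Let $H$ be the set of hyperplanes spanned by $A$. With high probability, the following holds for every family of disjoint $B$-point subsets of $V$ with enclosing cells. If each member of $H$ crosses at most $\kappa$ of the cells, then every hyperplane crosses at most $(d+1)\kappa+|V|/(rB)$ of them.
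\end{lemma}

\begin{proof}
Fix a hyperplane $h$. The affine functions $f$ with $\sgn f(q)\in\{0,\sgn h(q)\}$ for all $q\in A$ form a pointed cone in $\Reals^{d+1}$. Each extreme ray vanishes on $d$ affinely independent points of $A$, and so defines a member of $H$. By Carath\'eodory's theorem, $h$ is a positive combination of at most $d+1$ such functions $h_i$. Let $Z$ be the set of points at which some $h_i$ is positive and another is negative. Then $Z\cap A=\emptyset$. Regions of this form have constant VC-dimension. By the $\varepsilon$-net theorem~\cite{HW87}, with high probability every such region that avoids $A$ contains at most $|V|/r$ points of $V$.

Consider a cell that is crossed by $h$ but by no $h_i$. Each $h_i$ has constant sign on it. Both nonzero signs must occur, since otherwise $h$ would have constant sign too. Thus the cell lies in $Z$, and there are at most $|V|/(rB)$ such cells. \qed
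\end{proof}

For the rest of this section we are given a $(b,S)$-partition of a set $U$ of $u\le n$ points, with $S\ge1$. We call its classes and cells \emph{old}. We assume that $u$, $B$ and $g=b/B$ are powers of two, and that
\begin{equation}\label{eq:hyp}
g\ge(S\lambda)^c,\qquad B\ge g^c,\qquad u\ge b^2\enspace,
\end{equation}
where $c\ge4d^2c_0$ is a sufficiently large integer constant. Set
\[
X=\lambda^{2c_0},\qquad \eta=g^{1/(2d^2)},\qquad k=\eta^2g^{1/d}\enspace.
\]
Then $SX\le\eta$ and $k^{d-1}=g^{1-1/d^2}=g/\eta^2$.

The algorithm runs in \emph{phases}. A phase receives a set $V\subseteq U$ whose size $v\ge u/X$ is a power of two, and places half of its points in new classes of exactly $B$ points each. Let
\[
t=v/B,\qquad r=\lfloor(t/(16c_1))^{1/d}\rfloor,\qquad M=\lceil(r\lg n)/g\rceil\enspace.
\]
Since $t\ge u/b\ge g^c$, we have $g\le r\le(gu/b)^{1/d}$ and $M\le2(r\lg n)/g\le r$. The number $N$ of old classes satisfies
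\begin{equation}\label{eq:N}
N\le Su/b\le\eta t/g\enspace.
\end{equation}
For any hyperplane, the number of points whose old cell it crosses is at most
\begin{equation}\label{eq:width}
bS(u/b)^{1-1/d}=Su(b/u)^{1/d}\le\eta g^{1/d}v/r\enspace.
\end{equation}

The phase starts by constructing the set $H$ of Lemma~\ref{lem:test} for $V$ and $r$, so that $|H|=O(t\lg^d n)\le n$. Each member of $H$ gets a \emph{multiplicity}, initially $1$, and all points of $V$ are initially \emph{free}. We then perform $g$ rounds, each consisting of four steps.

\begin{enumerate}
\item Draw a sequence $R$ of $r$ hyperplanes from $H$, independently and in proportion to their multiplicities. An old class is \emph{light} if at most $k$ members of $R$ cross its cell.
\item Group the free points $p$ of the light classes by their piece $\sigma_R(p)$, taken in the old cell of $p$. Points of different old classes go into the same group when their pieces are equal. Cut each group into sets of $B$ points, leaving out fewer than $B$ points. These sets are the \emph{candidates}, and the cell of a candidate is the piece of its group.
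\item Choose $t/(2g)$ candidates uniformly, without replacement. They become new classes, and their points cease to be free.
\item Independently of Step 3, draw $M$ of the candidates from Step 2 uniformly, with replacement. Double the multiplicity of each $h\in H$ that crosses at least one of their cells.
\end{enumerate}

\begin{lemma}\label{lem:candidates}
In every round, the candidates contain at least $v/4$ points.
\end{lemma}

\begin{proof}
At least $v/2$ points are free. Summing (\ref{eq:width}) over $R$ shows that the classes that are not light contain at most $\eta g^{1/d}v/k=v/\eta\le v/8$ points. By Lemma~\ref{lem:pieces} and (\ref{eq:N}), the number of groups is at most
\[
c_1r^d+c_1\cdot\frac{\eta t}{g}\cdot\frac{g}{\eta^2}\le\frac{t}{16}+\frac{c_1t}{\eta}\le\frac t8\enspace.
\]
So at most $Bt/8=v/8$ points are left out when the groups are cut. \qed
\end{proof}

In particular, there are at least $t/4$ candidates, and Step 3 is always possible.

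\begin{lemma}\label{lem:phase}
With high probability, every hyperplane crosses $O(t^{1-1/d})$ of the $t/2$ new cells of a phase. The hidden constant does not depend on $S$.
\end{lemma}

\begin{proof}
Let $x_i(h)$ be the fraction of the candidates of round $i$ whose cells are crossed by $h$. By Lemma~\ref{lem:candidates},
\begin{equation}\label{eq:x}
x_i(h)\le\frac4v\,\bigl|\{p\in V\mid h\text{ crosses }\sigma_R(p)\}\bigr|\enspace.
\end{equation}
Each piece $\sigma_R(p)$ lies in the old cell of $p$, so (\ref{eq:width}) gives $x_i(h)\le4\eta g^{1/d}/r$. Since $\lg n\le\eta$ and $\eta^2\le g^{1/4}$, it follows that
\[
Mx_i(h)\le8\eta^2g^{1/d-1}\le8g^{-1/4}\le1\enspace.
\]
Given the candidates, Step 4 doubles $h$ with probability $q_i(h)=1-(1-x_i(h))^M$. Therefore
\begin{equation}\label{eq:q}
Mx_i(h)/2\le q_i(h)\le Mx_i(h)\enspace.
\end{equation}

We first bound the number of doublings. Condition on the state at the start of round $i$, and let $\mu$ be the distribution used in Step 1. By (\ref{eq:x}) and Lemma~\ref{lem:backwards}, we have $\Exp[\sum_h\mu(h)x_i(h)]\le4(d+1)^2/r$. So the round multiplies the total multiplicity by an expected factor of at most $1+4(d+1)^2M/r$. After $g$ rounds, its expectation is at most
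\[
|H|\exp\bigl(4(d+1)^2gM/r\bigr)\le n\exp\bigl(8(d+1)^2\lg n\bigr)=n^{O(1)}\enspace.
\]
By Markov's inequality, with high probability the total multiplicity is $n^{O(1)}$. In that case every $h\in H$ is doubled $O(\lg n)$ times.

We next relate doublings to crossings. Fix $h\in H$, and drop it from the notation. Let $z_i\in\{0,1\}$ indicate a doubling in round $i$, and let $y_i$ be the number of new cells of that round that $h$ crosses. Conditioned on everything before Step 3 of round $i$,
\[
\Exp[2^{-z_i}]\le\exp(-q_i/2),\qquad
\Exp[2^{y_i}]\le(1+x_i)^{t/(2g)}\le\exp\bigl(tx_i/(2g)\bigr)\enspace.
\]
The second bound uses the fact that the exponential moments of a sum sampled without replacement are at most those of the sum sampled with replacement~\cite{Hoe63}. Thus each of the products
\[
\prod_i2^{-z_i}\exp(q_i/2)\qquad\text{and}\qquad\prod_i2^{y_i}\exp\bigl(-tx_i/(2g)\bigr)
\]
has expectation at most $1$. By Markov's inequality and a union bound, with high probability both are $n^{O(1)}$ for all $h\in H$. The first product gives $\sum_iq_i=O(\sum_iz_i+\lg n)=O(\lg n)$. By (\ref{eq:q}), $\sum_ix_i=O((\lg n)/M)=O(g/r)$. The second product now gives
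\[
\sum_iy_i=O\Bigl(\frac tg\sum_ix_i+\lg n\Bigr)=O(t/r+\lg n)=O(t^{1-1/d})\enspace.
\]
Lemma~\ref{lem:test} extends this bound to all hyperplanes, as $|V|/(rB)=t/r$. \qed
\end{proof}

\subsection{Implementing the Rounds}

There are too many rounds to inspect every point in each of them. Instead, we represent the candidates by counts, and retrieve a point only when it enters a new class.

\begin{theorem}\label{thm:merge}
There are constants $c$ and $S_0$ with the following property. Given a $(b,S)$-partition of $u\le n$ points, where $u$, $B$ and $g=b/B$ are powers of two satisfying (\ref{eq:hyp}), we can compute in $O(u\lg b)$ time and $O(u)$ space a simplicial partition into at most $2u/B$ classes of at most $B$ points. With high probability, it is a $(B,S_0)$-partition.
\end{theorem}

\begin{proof}
We run phases with $v=u,u/2,\dots,2u/X$, each on the points left by the previous one. They create at most $u/B$ classes. By Lemma~\ref{lem:phase}, their crossing numbers are bounded by a geometric series with sum $O((u/B)^{1-1/d})$. We partition the last $u/X$ points by Lemma~\ref{lem:aux}(b), with class size $B$, in $O(u)$ time. Since $X^{1-1/d}\ge\lambda^{c_0}$, this adds at most $u/B$ classes and at most $(u/B)^{1-1/d}$ crossings. It remains to implement the phases.

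Before the first phase, we build the structure of Lemma~\ref{lem:aux}(a) for each old class. Over its order we place a balanced binary tree that counts the points not yet in a new class. This takes $O(u\lg b)$ time and, treating one class at a time, $O(u)$ space. We can then count the free points of an old class inside a cell in $\lambda^{O(1)}b^{1-1/d}$ time. Once the nonempty intervals are known, we can remove such points in $O(\lg b)$ time each. We also apply Lemma~\ref{lem:aux}(c) to the old cells. In the bounds below we use $S,\lambda,k\le g$, and the exponents of $g$ do not depend on $c$.

In Step 1, we sample from the prefix sums of the multiplicities, and list the old cells crossed by each member of $R$. This takes
\[
g^{O(1)}\bigl(t+r(u/B)^{1-1/d}\bigr)\le g^{O(1)}u/B
\]
time. If the total multiplicity ever exceeds the polynomial bound from Lemma~\ref{lem:phase}, we stop doubling. This keeps the numbers small, and affects only an event that we have already counted as a failure.

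In Step 2, we compute the pieces of each light cell by brute force, in $k^{O(1)}$ time. For each piece we count the free points of that old class inside it. We then sort all pieces by their vertex lists, which brings equal pieces together. A group is now a list of old classes with counts. We cut this list into consecutive portions of total count $B$, splitting entries where necessary. The step takes $g^{O(1)}(Nb^{1-1/d}+t)\le g^{O(1)}u/B^{1/d}$ time. In Step 3, we remove the prescribed numbers of points for the chosen candidates. This costs as much again, plus $O(\lg b)$ per removed point.

For Step 4, scale each $h\in H$ so that the first nonzero coefficient of its linear part is $1$. This divides $H$ into $d$ subsets. In each subset, the remaining coefficients represent $h$ as a point of $\Reals^d$, and for fixed $z$ the value $h(z)$ is an affine function of that point. At the start of the phase we apply Lemma~\ref{lem:aux}(a) to each subset. Whether $h$ crosses a cell depends only on its signs at the vertices. Hence we obtain the members of $H$ that cross the $M$ sampled cells, as intervals, in $M\lambda^{O(1)}|H|^{1-1/d}\le g^{O(1)}t$ time. One sweep over $H$ performs the doublings.

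There are at most $g\lg X\le g^2$ rounds in all. Apart from the structures on the old classes and the removal of points, the total time, and hence the space, is $g^{O(1)}u/B^{1/d}+O(u)$. Since $B\ge g^c$, this is $O(u)$ when $c$ is large enough. Each point is removed at most once, for a total of $O(u\lg b)$ time. \qed
\end{proof}

\section{The Dynamic Data Structure}\label{sec:dynamic}

We store the points in \emph{blocks}. The point set of a block is fixed, but its weights may change. Theorem~\ref{thm:merge} remains true if $c$ or $S_0$ is increased. We take $c$ large enough for Lemma~\ref{lem:block} below, and $S_0$ at least as large as the constant of Lemma~\ref{lem:mat} for $\delta=1/32$.

\subsection{Supporting Queries}

We first show that a block can be built quickly once its partition is known.

\begin{lemma}\label{lem:block}
Let $n^{1/4}\le u\le n$ and $\lambda^c\le b\le u^{1/4}$. Suppose we are given a simplicial partition of $u$ weighted points into $O(u/b)$ classes of at most $b$ points. In $O(u\lg b)$ worst-case time and $O(u)$ space, we can build a structure that answers simplex queries and changes a weight in $O(\lg n)$ time. If the partition is a $(b,S_0)$-partition, then with high probability all queries take $O(u^{1-1/d})$ time.
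\end{lemma}

\begin{proof}
For each class we build the tree of Lemma~\ref{lem:chan}, and store at each node the sum of the weights below it. We restart any attempt that runs for twice the bound on its expected time. An attempt thus takes $O(b\lg b)$ time and succeeds with probability at least $1/2$. Conditioning on success at most doubles the expectation in Lemma~\ref{lem:chan}. Since $u/b=n^{\Omega(1)}$, a total of $O(u/b)$ attempts suffices with high probability. If this budget runs out, each remaining class gets an arbitrary balanced tree whose nodes all use the cell of the class.

We apply Lemma~\ref{lem:aux}(c) to the partition, and Lemma~\ref{lem:aux}(a) to one representative point from each class. Over the order of the representatives we keep a balanced binary tree of sums of class weights. These structures take $\lambda^{O(1)}u/b=O(u)$ time and space. A weight change updates one path in each of two trees.

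To answer a query, we list the classes whose cells are crossed by a hyperplane bounding $\QueryRange$, and search their trees in the usual way. Any other class is either contained in $\QueryRange$ or disjoint from it, and its representative tells us which. So we find the intervals of representatives in $\QueryRange$, cut out the positions of the listed classes, and sum the remaining intervals. No subtraction is needed. For a $(b,S_0)$-partition, the work outside the class trees is $\lambda^{O(1)}(u/b)^{1-1/d}=O(u^{1-1/d})$.

For a hyperplane $h$, let $Y(h)$ be the number of nodes whose simplices meet $h$, in the trees of the classes whose cells $h$ crosses. When searching a class, we test the bounding hyperplanes that do not cross its cell just once, at its representative. The work in the class trees is then $O(\sum_hY(h))$, summed over the bounding hyperplanes, plus $O(1)$ per listed class.

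For fixed $h$, the variable $Y(h)$ is a sum of independent terms of size $O(b)$. Its expectation is $O((u/b)^{1-1/d}b^{1-1/d})=O(u^{1-1/d})$. Since $u^{1-1/d}/b\ge u^{1/4}$, a Chernoff bound gives $Y(h)=O(u^{1-1/d})$ except with probability $\exp(-\Omega(u^{1/4}))$.

To cover all $h$ at once, clip the simplices of the trees to a bounded $d$-simplex that contains the points. Then $Y(h)$ depends only on the signs of $h$ at $O(u)$ vertices, among which we include those of the bounding simplex. The affine functions with the same signs as $h$ form the relative interior of a pointed cone. This interior contains the sum of at most $d+1$ normalized extreme rays, and each ray is determined by $d$ vertices and an orientation. So it suffices to consider hyperplanes described by the indices of $O(1)$ vertices and $O(1)$ orientations. There are $u^{O(1)}$ descriptions. Fix one, and condition on the $O(1)$ trees to which it refers. The hyperplane is now fixed, these trees contribute $O(b)$ to $Y(h)$, and the Chernoff bound applies to the other trees. A union bound completes the proof. \qed
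\end{proof}

We now choose the sizes of the blocks. Let $e_0=0$, and define
\[
e_{j+1}=e_j+1+\lfloor e_j/c\rfloor,\qquad u_j=n/2^{e_j},\qquad s_{j+1}=u_j/u_{j+1}\enspace.
\]
Since $c\ge4$, we have $(1+1/c)e_j\le e_{j+1}\le1+5e_j/4$. Let $L$ be the first index with $e_L\ge(\lg n)/2$. Then $L=O(\lg\lg n)$ and $n^{1/4}\le u_L\le\sqrt n$.

Number the points in order of insertion. For $1\le j\le L$, the $i$-th block of \emph{level} $j$ consists of the points numbered $(i-1)u_j+1,\dots,iu_j$. For $j<L$, it is the union of $s_{j+1}\ge2$ blocks of level $j+1$, its \emph{children}. This block becomes \emph{active} after insertion number $(i+1)u_j$, and its children are discarded at that moment. A query examines the active blocks, and scans the recent points that are not yet in one.

\begin{lemma}\label{lem:levels}
Suppose that each block of level $j$ takes $O(u_j)$ space and has $O(u_j^{1-1/d})$ query time. Then the active blocks take $O(n)$ space, and a query takes $O(n^{1-1/d})$ time.
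\end{lemma}

\begin{proof}
At any time, fewer than $2u_j$ points lie outside the active blocks of levels $1,\dots,j$. Hence we scan $O(\sqrt n)$ points, and level $j$ has at most $2s_j$ active blocks. These take $O(u_{j-1})$ space, which sums to $O(n)$. Their query time is of order
\[
s_ju_j^{1-1/d}=n^{1-1/d}\,2^{e_j/d-e_{j-1}}\le n^{1-1/d}\,2^{1/2-3e_{j-1}/8}\enspace.
\]
Since $e_{j-1}\ge j-1$, the sum over $j$ is $O(n^{1-1/d})$. \qed
\end{proof}

\subsection{Supporting Updates}

It remains to choose the class sizes so that a block can be built cheaply from its children. Let
\[
\beta_j=\bigl(2^{e_j}\lambda^{2j+3c}\bigr)^c,\qquad g_j=\beta_{j+1}/\beta_j=(s_{j+1}\lambda^2)^c\enspace.
\]
These are powers of two. Since $s_{j+1}^c\le2^{c+e_j}$, we have $g_j\le2^{e_j}\lambda^{3c}$, and so
\begin{equation}\label{eq:beta}
g_j^c\le\beta_j\qquad\text{and}\qquad\beta_{j+1}\le\beta_j^2\enspace.
\end{equation}
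Let $J$ be the largest index with $\beta_J\le n^{1/16}$. Then $1\le J<L$, and $\beta_J>n^{1/32}$ by (\ref{eq:beta}). Level $j$ uses the class size $b_j=\beta_{\min(j,J)}$, which satisfies $\lambda^c\le b_j\le u_j^{1/4}$.

For $j\le L$ we have $\lg\beta_j=ce_j+O(\sqrt{\lg n}\,\lg\lg n)$. In particular $e_J=\Omega(\lg n)$. Moreover, the $e_j$ grow geometrically, so
\begin{equation}\label{eq:sum}
\sum_{j=1}^L\lg b_j=O(e_L)+O\bigl(\sqrt{\lg n}\,(\lg\lg n)^2\bigr)=O(\lg n)\enspace.
\end{equation}

\begin{lemma}\label{lem:build}
Given its children, if any, a block of level $j$ can be built in $O(u_j\lg b_j)$ worst-case time. One construction per level needs $O(n)$ working space in total. With high probability, every block of every level $j$ answers all queries in $O(u_j^{1-1/d})$ time.
\end{lemma}

\begin{proof}
We compute a partition of the block and then apply Lemma~\ref{lem:block}. For $j\ge J$, Lemma~\ref{lem:mat} with $\delta=1/32$ gives a $(b_j,S_0)$-partition in $O(u_j\lg n)=O(u_j\lg b_j)$ time. The working space is at most the time, and it sums to $o(n)$ over these levels because $u_J=n^{1-\Omega(1)}$.

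For $j<J$, suppose that the children have $(b_{j+1},S_0)$-partitions. Their union is a $(b_{j+1},S)$-partition with $S=s_{j+1}S_0\le s_{j+1}\lambda$. We apply Theorem~\ref{thm:merge} with $B=b_j$ and $g=g_j$. The first condition of (\ref{eq:hyp}) holds by the definition of $g_j$, the second by (\ref{eq:beta}), and the third because $u_j\ge n^{1/4}$ and $b_{j+1}\le n^{1/16}$. We obtain, with high probability, a $(b_j,S_0)$-partition. This takes $O(u_j)$ space and $O(u_j\lg b_{j+1})=O(u_j\lg b_j)$ time.

After an earlier failure, the input may lack the required crossing number. We therefore run the merge under its stated time and space limits. If it exceeds them, or finds too few candidates, we split the points arbitrarily into classes of $b_j$ points, all with the same enclosing cell. Thus the resource bounds and the correctness of the answers hold in every case. There are at most $n$ blocks, so a union bound shows that with high probability no construction fails. \qed
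\end{proof}

We can now prove the main result, in which $n$ again denotes the current number of points.

\begin{theorem}\label{thm:main}
For any constants $d\ge2$ and $a>0$, a set of $n$ points in $\Reals^d$, with weights from a commutative semigroup, can be maintained in $O(n)$ space under insertions and deletions in $O(\lg n)$ worst-case time. Simplex range queries are always answered correctly. At any given time, with probability at least $1-n^{-a}$, all queries take $O(n^{1-1/d})$ time.
\end{theorem}

\begin{proof}
Suppose first that $n$ is a fixed capacity, which bounds the number of insertions. We keep the current weights in an array indexed by insertion number, and find the number of a point in a balanced search tree. A deletion sets the weight of the point to the identity. Reinserting a deleted point is also a weight change.

Consider a block of level $j$ whose last point has number $\tau$. We build it during insertions $\tau+u_j/2+1,\dots,\tau+u_j$, spending $O(\lg b_j)$ steps on it in each. Its children are available throughout, since the last one becomes active after insertion $\tau+u_{j+1}\le\tau+u_j/2$. At most one block per level is under construction at a time. By (\ref{eq:sum}), an insertion takes $O(\lg n)$ time. Each level reuses $O(s_j)$ memory areas of size $O(u_j)$ in cyclic order, so discarding blocks takes constant time.

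The construction periods of the blocks that contain a given point are disjoint. A weight change therefore concerns at most one active block and at most one block under construction. We apply it to the former at once. For the latter, we append the point to a queue, whose weights are refreshed as the final stage of the construction. We also advance that construction by enough extra steps, $O(\lg n)$, to pay for the refresh. The outstanding work does not increase, so the block is ready on time. The space and query bounds follow from Lemmas~\ref{lem:levels} and~\ref{lem:build}.

Finally, we remove the capacity by global rebuilding~\cite{OvL81}. An epoch that begins with $m$ points lasts for $\lceil m/4\rceil$ updates. At its start we create an empty structure with capacity between $4m$ and $8m$. During each update we copy $O(1)$ surviving points into it, and we apply the update to both the old and the new structure. When the epoch ends, the new structure takes over. A structure lives for two epochs. In that time it receives fewer than $2m$ points, and the size of the set stays $\Theta(m)$. Sets below a constant size are kept in a list. \qed
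\end{proof}

The same structure reports the points in a simplex, with constant additional time per point. Represent each sum by a pointer to a binary tree whose leaves are the points being summed, and the identity by a null pointer. Adding two non-null values uses one node, which is kept with the stored sum and reused when that sum is recomputed. A query then returns a tree whose size is linear in the output.

\section{A Lower Bound for Insertions}\label{sec:lower}

We finish by applying Ben-Or's method~\cite{BO83} to show that logarithmic insertion time is necessary, regardless of the space used.

\begin{theorem}\label{thm:lower}
Fix $\varepsilon\in(0,1)$. In the algebraic computation tree model, consider a possibly randomized data structure that always answers simplex range counting queries correctly, in $O(n^{1-\varepsilon})$ expected time. Its expected amortized insertion time is $\Omega(\lg n)$.
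\end{theorem}

\begin{proof}
For a large integer $\ell$, let $m=\lceil\ell^{1/\varepsilon}\rceil$ and $n=\ell m$. Given distinct reals $x_1,\dots,x_n$, we reject unless they all lie in $(0,\ell)$. We then insert the points $(x_i,x_i^2,\dots,x_i^d)$, which are in general position. We accept if each interval $[j-3/4,\,j-1/4]$, for $1\le j\le\ell$, contains exactly $m$ of the reals. This is decided by $O(\ell)$ halfspace queries, each simulated by a large simplex. The queries take $O(\ell n^{1-\varepsilon})=O(n)$ expected time.

The acceptance condition defines a union of $n!/(m!)^\ell=2^{\Omega(n\lg n)}$ disjoint closed boxes of equal volume in $\Reals^n$. Fix the random choices of the structure, and draw the input uniformly from these boxes. Almost surely, every tested value that is zero on its computation path is identically zero. The inputs that follow such a path form an open set. No connected component of this set meets two boxes, since it would otherwise contain an input with distinct coordinates that is wrongly accepted.

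By Ben-Or's bound, the sets belonging to paths of length at most $T$ have $2^{O(T+n)}$ components in total. So the computation takes $\Omega(n\lg n)$ steps with probability at least $1/2$. Averaging over the random choices, the $n$ insertions take $\Omega(n\lg n)$ expected time on some input. \qed
\end{proof}

\section{Conclusions}

We have shown that simplex range searching with semigroup weights can be made fully dynamic with $O(\lg n)$ worst-case update time, while keeping the linear space and $O(n^{1-1/d})$ query time of the best static structures. The main step was to merge overlapping simplicial partitions at a cost per point that is logarithmic in the size of a class.

As with Chan's static tree, our query bound is probabilistic, and we do not obtain a deterministic structure with the same bounds. Another question is whether partitions for shallow hyperplanes, or for semialgebraic ranges, can be merged in a similar way.

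\end{document}
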